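\documentclass[a4paper, reqno]{amsart}
\usepackage{amssymb, amsmath, amsthm, enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{notation}{Notation}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\gr}{\mathfrak{g}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Failure of the Bethe--Sommerfeld Property]{Failure of the Bethe--Sommerfeld Property for Quasi-Periodic Potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In every dimension there are quasi-periodic Schr\"odinger operators, with sampling function of any prescribed finite smoothness, whose spectrum has Hausdorff dimension zero and so contains no half-line. The construction uses random subtori of finite gap isospectral tori, together with derivative bounds obtained from reproducing kernels.
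\end{abstract}

\maketitle

\section{Introduction}

The subject of this article is the high energy spectrum of the operator $-\Delta + V$ on $L^2(\R^d)$, where $V$ is bounded and real-valued. The operator has the \emph{Bethe--Sommerfeld property} if its spectrum contains a half-line. When $d \geq 2$ this holds for every smooth periodic potential, by a theorem of Parnovski~\cite{Parnovski} which completed the work of many authors. The question considered here is whether the property extends from periodic to quasi-periodic potentials. These are the functions
\begin{equation*}
V(x) = F(Wx), \qquad x \in \R^d,
\end{equation*}
where $W$ is a real $N \times d$ matrix and the \emph{sampling function} $F$ is continuous on $\T^N := \R^N/\Z^N$. The rows of $W$ are the \emph{frequencies} of $V$. The answer is negative, and it remains negative under any fixed finite smoothness hypothesis on $F$.

\begin{theorem}\label{main theorem}
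Let $d \geq 2$, $k \in \N_0$ and $N := (2k+2)d$. There exist a real $N \times d$ matrix $W$ and a real-valued $F \in C^k(\T^N)$, of arbitrarily small norm, such that the spectrum of
\begin{equation*}
-\Delta + F(Wx) \qquad \textrm{on $L^2(\R^d)$}
\end{equation*}
has Hausdorff dimension zero. In particular, it contains no interval. Moreover, $x \mapsto F(Wx)$ is smooth and all its derivatives are bounded.
\end{theorem}

Earlier results point in both directions. Karpeshina, Parnovski and Shterenberg~\cite{KPS} proved the Bethe--Sommerfeld property for all $d \geq 2$ when $F$ is a trigonometric polynomial and the frequencies are generic; see~\cite{KS} for prior work in the plane. On the other hand, Damanik, Fillman and Gorodetski~\cite{DFG} found almost periodic potentials on $\R^d$ with zero-dimensional spectrum, and their theorem is the closest antecedent of Theorem~\ref{main theorem}. Their examples build on one-dimensional work of Avila~\cite{Avila} and Damanik, Fillman and Lukic~\cite{DFL}. They are limit-periodic, and the construction enlarges the period infinitely often. It therefore does not produce potentials with finitely many frequencies.

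As in~\cite{DFG}, the potential in Theorem~\ref{main theorem} is a sum of functions of one variable, and the work lies in the following one-dimensional statement. Call a closed set $\Sigma \subseteq \R$ \emph{thin} if its intersection with each bounded interval has lower box dimension zero. For $\omega \in \R^{\nu}$ write $\partial_{\omega} := \omega \cdot \nabla$.

\begin{theorem}\label{line theorem}
Let $\nu \geq 2$. The following holds for almost every $\omega \in \R^{\nu}$. Given $0 < s < \frac{\nu-1}{2}$ and $\delta > 0$, there is a real-valued $f$ with $\|f\|_{C^s(\T^{\nu})} \leq \delta$ such that
\begin{equation*}
-\frac{\ud^2}{\ud x^2} + f(\theta + x\omega)
\end{equation*}
has thin spectrum for all $\theta \in \T^{\nu}$, and $\partial_{\omega}^a f \in C^s(\T^{\nu})$ for all $a \in \N$. If $s < 1/2$, then the same is true for every $\omega$ which is not a real multiple of an integer vector.
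\end{theorem}

For analytic $f$ and Diophantine $\omega$ there is always absolutely continuous spectrum at high energy, by the theorems of Dinaburg--Sinai~\cite{DS} and Eliasson~\cite{Eliasson}. Theorem~\ref{line theorem} shows that any finitely smooth version of these results requires at least $\frac{\nu-1}{2}$ derivatives, even if one only asks for a spectrum of positive measure.

Two limitations should be noted. The number of frequencies in Theorem~\ref{main theorem} grows with $k$, and the argument does not decide whether the Bethe--Sommerfeld property can fail for $F \in C^{\infty}(\T^N)$. Also, the frequencies lie along the coordinate axes, so they are not generic in the sense of~\cite{KPS}.

The function $f$ is obtained as a limit of sampling functions of finite gap potentials. Following Marchenko and Ostrovskii~\cite{MO}, a finite gap spectrum is encoded by a comb-shaped domain. If the teeth of the comb stand at points $\pi n \cdot \omega$ with $n \in \Z^{\nu}$, then every associated potential is quasi-periodic with frequency vector $\omega$. At each step, teeth of height $\varepsilon \log^2(1/\varepsilon)$ are inserted at spacing about $\varepsilon$. This makes all bands below a given energy shorter than any power of $\varepsilon$.

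Such a step removes almost all of the spectrum in a long interval, and a potential with the new spectrum need not be close to the old one. However, if the new angle variables are chosen at random, then the two potentials differ by roughly $\varepsilon^{1/2}$ in the uniform norm. This is a non-linear counterpart of the Salem--Zygmund bound for random trigonometric polynomials~\cite{SZ}. For typical $\omega$ the new teeth can be given labels of size $|n| \approx \varepsilon^{-1/(\nu-1)}$, and it is shown that each derivative costs little more than a factor of $|n|$. These two estimates account for the exponent $\frac{\nu-1}{2}$.

The remainder of the paper is arranged in three parts:
\begin{itemize}
\item \S\ref{finite gap section} reduces Theorem~\ref{main theorem} to Theorem~\ref{line theorem} and collects the necessary facts about finite gap potentials.
\item \S\ref{proof section} contains the construction, and proves Theorem~\ref{line theorem} given two derivative estimates.
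\item \S\ref{derivative section} establishes those estimates.
\end{itemize}

\begin{notation}
The expressions $A \lesssim B$ and $A = O(B)$ mean $|A| \leq CB$ for a constant $C$, and $A \sim B$ means $A \lesssim B \lesssim A$. Subscripts record parameters on which $C$ may depend. The open upper half-plane is denoted by $\HH$.
\end{notation}

\section{Finite gap potentials}\label{finite gap section}

\subsection*{Reduction to one dimension}

\begin{proof}[Proof (of Theorem~\ref{main theorem}, given Theorem~\ref{line theorem})]
Apply Theorem~\ref{line theorem} with $\nu := 2k+2$ and $s := k + 1/4$, and let $\Sigma$ be the spectrum for $\theta = 0$. The potential
\begin{equation*}
V(x) := f(x_1\omega) + \dots + f(x_d\omega)
\end{equation*}
has the required form and regularity. Since $\Sigma$ is closed and bounded below, the spectrum of $-\Delta + V$ is the $d$-fold sumset $\Sigma + \dots + \Sigma$. Each bounded part of this sumset arises from a bounded part of $\Sigma$. If the latter is covered by $M$ intervals of length $r$, then the former is covered by $M^d$ intervals of length $dr$. The sumset is therefore thin, and so has Hausdorff dimension zero.
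\end{proof}

\subsection*{Combs}

Given $g \in \N_0$, positions $0 < u_1 < \dots < u_g$ and heights $t_1, \dots, t_g > 0$, the associated \emph{comb} is the domain
\begin{equation*}
\Pi := \{\zeta \in \C : \re \zeta > 0, \ \im \zeta > 0\} \setminus \bigcup_{j=1}^g [u_j, u_j + it_j].
\end{equation*}
The removed segments are its \emph{teeth}. Let $w \colon \HH \to \Pi$ be the conformal map normalised by $w(z)^2 = z + o(1)$ as $z \to \infty$. It extends continuously to $\R$, and
\begin{equation*}
S := w^{-1}([0,\infty)) = [b_0, \infty) \setminus \bigcup_{j=1}^g (a_j, b_j)
\end{equation*}
for some $b_0 < a_1 < b_1 < \dots < b_g$. The \emph{gap} $(a_j,b_j)$ is mapped onto the two sides of the $j$th tooth, and the components of $S$ are called \emph{bands}. Even reflection extends $\gamma := \im w$ to a positive harmonic function on $\Omega := \C \setminus S$ which vanishes on $S$. See~\cite{MO, EY} for these facts.

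Define $z_0 < b_0$ by $w(z_0) = i$, so that $\gamma(z_0) = 1$. Let $\gr(z,z')$ be the Green function of $\Omega$, with singularity $-\log|z-z'|$. For $1 \leq k \leq g$ let $h_k(z)$ be the harmonic measure in $\Omega$ of $S \cap [b_k,\infty)$, evaluated at $z$.

\subsection*{The isospectral torus}

A \emph{divisor} is a list $D = (\mu_j, \sigma_j)_{j=1}^g$ with $\mu_j \in [a_j,b_j]$ and $\sigma_j \in \{\pm 1\}$, where the two signs are identified if $\mu_j$ is an endpoint of its gap. Divisors form a torus, with angle coordinates $\vartheta_j$ given by $\mu_j = a_j + (b_j-a_j)\sin^2(\vartheta_j/2)$ and $\sigma_j = \mathrm{sgn}\sin\vartheta_j$. The \emph{Abel map} $A = (A_1, \dots, A_g)$ is defined by
\begin{equation}\label{Abel map}
A_k(D) := \frac12 \sum_{j=1}^g \sigma_j h_k(\mu_j) \mod 1.
\end{equation}

The next theorem summarises the classical theory of Dubrovin, Its--Matveev and McKean--van Moerbeke. An account is given in~\cite[Chapter 1]{GH}, and the formulation in terms of harmonic measure follows Sodin--Yuditskii~\cite{SY1}.

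\begin{theorem}[\cite{GH, SY1}]\label{finite gap theorem}
The Abel map is a real analytic diffeomorphism onto $\T^g$. To each $\alpha \in \T^g$ there corresponds a smooth, bounded, real potential $V_{\alpha}$ on $\R$ with the following properties. Here $u := (u_1,\dots,u_g)$ and $(\mu_j(x),\sigma_j(x))_{j=1}^g$ denotes the divisor $A^{-1}(\alpha + xu/\pi)$.
\begin{enumerate}[i)]
\item The spectrum of $-\ud^2/\ud x^2 + V_{\alpha}$ is $S$.
\item For $z \in \Omega$ the diagonal of the resolvent kernel is
\begin{equation}\label{product formula}
G(x;z) = \frac{1}{2\sqrt{b_0-z}} \prod_{j=1}^g \frac{\mu_j(x) - z}{\sqrt{(a_j-z)(b_j-z)}}.
\end{equation}
This is positive for $z < b_0$, and its boundary values from above and below the interior of $S$ are $i|G|$ and $-i|G|$, respectively.
\item Let $\psi_{\pm}(\,\cdot\,;z)$ be the solutions of $-\psi'' + V_{\alpha}\psi = z\psi$ which decay at $\pm\infty$ and equal $1$ at the origin. For $z < b_0$,
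\begin{equation*}
\log\frac{\psi_+(x;z)}{\psi_-(x;z)} = -2x\gamma(z) - \sum_{j=1}^g \sigma_j(x)\gr(\mu_j(x),z) + \sum_{j=1}^g \sigma_j(0)\gr(\mu_j(0),z).
\end{equation*}
\end{enumerate}
\end{theorem}

It is convenient to work not with the potential but with a quantity which is odd in the signs $\sigma_j$. Define $L \colon \T^g \to \R$ by
\begin{equation}\label{L definition}
L(A(D)) := \sum_{j=1}^g \sigma_j \gr(\mu_j, z_0).
\end{equation}
Each summand is real analytic in $\vartheta_j$, so $L$ is real analytic. The $x$-derivative of $\log(\psi_+/\psi_-)$ is $-1/G$, and hence part iii) gives
\begin{equation}\label{p formula}
P(x) := \frac{1}{2G(x;z_0)} = 1 + \frac12 \frac{\ud}{\ud x} L(\alpha + xu/\pi).
\end{equation}
At $z = z_0$ the solutions $\psi_{\pm}$ are constant multiples of $P^{-1/2}\exp(\mp\int P)$. Substituting into the equation, one finds
\begin{equation}\label{V formula}
V_{\alpha} = z_0 + P^2 + P^{1/2}\big(P^{-1/2}\big)''.
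\end{equation}

Two estimates for $L$ are needed. The essential point in both is that the constants do not depend on $g$. The proofs are given in \S\ref{derivative section}.

\begin{lemma}\label{derivative lemma}
Suppose $z_0, b_0, b_g \in [-R,R]$ and $b_0 - z_0 \geq R^{-1}$ for some $R \geq 1$, and that every band has length at least $\rho \in (0,1/2)$. For all $m \geq 1$ the following bounds hold on $\T^g$:
\begin{enumerate}[i)]
\item $|(u \cdot \nabla)^m L| \lesssim_{m,R} 1$;
\item $|(v \cdot \nabla)^m L| \lesssim_{m,R} \big(\|v\|_{\ell^{\infty}} \log(1/\rho)\big)^m$ for every $v \in \R^g$.
\end{enumerate}
\end{lemma}

\subsection*{Sampling functions}

Fix $\omega \in \R^{\nu}$ and suppose $u_j = \pi n_j \cdot \omega$ for some \emph{labels} $n_j \in \Z^{\nu}$. For $\theta \in \T^{\nu}$ write $\mathbf{n}\theta := (n_j \cdot \theta)_{j=1}^g \in \T^g$. Given a base point $\alpha \in \T^g$, define
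\begin{equation}\label{sampling}
\ell(\theta) := L(\alpha + \mathbf{n}\theta), \qquad p := 1 + \tfrac12\partial_{\omega}\ell, \qquad f := z_0 + p^2 + p^{1/2}\partial_{\omega}^2\big(p^{-1/2}\big).
\end{equation}
By~\eqref{p formula} the function $p$ is positive, and by~\eqref{V formula}
\begin{equation*}
f(\theta + x\omega) = V_{\alpha + \mathbf{n}\theta}(x).
\end{equation*}
A function $f$ obtained in this way is said to be \emph{admissible}. It is smooth, and the operator with potential $f(\theta + x\omega)$ has spectrum $S(f) := S$ for every $\theta$. The zero function is admissible, corresponding to $g = 0$.

\section{The proof of Theorem~\ref{line theorem}}\label{proof section}

Only one arithmetic property of $\omega$ is used. Given $\kappa > 0$, call $\omega$ \emph{$\kappa$-dense} if for every $U \geq 1$ there are $C > 0$ and arbitrarily small $\varepsilon > 0$ such that
\begin{equation}\label{density}
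\{\pi n \cdot \omega : n \in \Z^{\nu}, \ |n| \leq C\varepsilon^{-1/\kappa}\} \quad \textrm{meets each interval of length $\varepsilon$ in $[0,U]$.}
\end{equation}

If $\omega$ is not a multiple of an integer vector, then some ratio $\xi$ of its coordinates is irrational. When $q$ is the denominator of a convergent of $\xi$, the first $q$ multiples of $\xi$ are $2/q$-dense modulo $1$. Hence $\omega$ is $1$-dense.

Furthermore, almost every $\omega$ is $\kappa$-dense for all $\kappa < \nu - 1$. To see this, put $\omega' := \omega_1^{-1}(\omega_2,\dots,\omega_{\nu})$. By the Borel--Cantelli lemma, almost every $\omega$ satisfies
\begin{equation*}
\mathrm{dist}(n \cdot \omega', \Z) \gtrsim_{\omega,\tau} |n|^{-(\nu-1)-\tau} \qquad \textrm{for all $n \in \Z^{\nu-1} \setminus \{0\}$ and $\tau > 0$.}
\end{equation*}
The transference principle between homogeneous and inhomogeneous approximation~\cite[Chapter V]{Cassels} then shows that, for $X \geq 1$, the numbers $n \cdot \omega'$ with $|n| \lesssim X^{1+\tau}$ are $O(X^{-(\nu-1)})$-dense modulo $1$.

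Theorem~\ref{line theorem} is obtained by iterating the following proposition.

\begin{proposition}\label{step proposition}
Let $\omega$ be $\kappa$-dense, $0 < s < \kappa/2$ and $\Lambda \geq 1$, and let $f$ be admissible. Along some sequence $\varepsilon \to 0$ there are admissible functions $\tilde f = \tilde f_{\varepsilon}$ such that:
\begin{enumerate}[i)]
\item $\partial_{\omega}^a \tilde f \to \partial_{\omega}^a f$ in $C^s(\T^{\nu})$ for every $a \in \N_0$;
\item $S(\tilde f) \cap (-\infty,\Lambda]$ is covered by $O(\varepsilon^{-1})$ intervals of length $O\big(e^{-\frac12\log^2(1/\varepsilon)}\big)$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof (of Theorem~\ref{line theorem})]
In either case of the theorem, $\omega$ is $\kappa$-dense for some $\kappa > 2s$. Let $f_0 := 0$. Proposition~\ref{step proposition} successively provides admissible functions $f_m$ and numbers $0 < r_m \leq 2^{-m}$ such that $S(f_m) \cap (-\infty, m+1]$ is covered by at most $r_m^{-1/m}$ intervals of length $r_m$ and
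\begin{equation*}
\sum_{a=0}^m \|\partial_{\omega}^a(f_m - f_{m-1})\|_{C^s} \leq 2^{-m}\min\{\delta, r_1, \dots, r_{m-1}\}.
\end{equation*}
The limit $f$ has the stated size and regularity, and $\|f - f_m\|_{\infty} \leq r_m$. For any $\theta$, the spectrum of the limiting operator therefore lies within distance $r_m$ of $S(f_m)$. Its part below $m$ is thus covered by at most $r_m^{-1/m}$ intervals of length $3r_m$. As $m$ is arbitrary, the spectrum is thin.
\end{proof}

The rest of this section is devoted to Proposition~\ref{step proposition}. Let $\Pi$, $(n_j)_{j=1}^g$ and $\alpha^{\circ}$ be the comb, labels and base point defining $f$. Implied constants may depend on these data and on $\omega$, $\kappa$, $s$ and $\Lambda$. They never depend on $\varepsilon$, which is assumed to be small.

\subsection*{Inserting short teeth}

Fix $U > 1$ so large that all teeth of $\Pi$ lie to the left of $U-1$ and $w^{-1}(U-1) > \Lambda$. Let $\varepsilon$ satisfy~\eqref{density} and set
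\begin{equation*}
\lambda := \log(1/\varepsilon), \qquad \eta := \varepsilon\lambda^2.
\end{equation*}
Working from left to right, choose points $\pi n \cdot \omega \in (0,U)$ with $|n| \lesssim \varepsilon^{-1/\kappa}$ which, together with $u_1,\dots,u_g$, divide $[0,U]$ into intervals of length between $\varepsilon$ and $3\varepsilon$. The number $M$ of chosen points is $O(\varepsilon^{-1})$. Let $\tilde\Pi$ be the comb formed from $\Pi$ by placing a tooth of height $\eta$ at each of them.

Objects associated to $\tilde\Pi$ carry a tilde. Its teeth and gaps are called \emph{old} or \emph{new} in the obvious sense, and the old ones keep their indices $1,\dots,g$. The two combs are compared through the conformal map
\begin{equation*}
\phi := w^{-1} \circ \tilde w \colon \HH \to \HH \setminus T,
\end{equation*}
where $T$ is the preimage of the new teeth under $w$. This map satisfies $\phi(z) = z + o(1)$ at infinity, $\phi(\tilde z_0) = z_0$ and $\tilde\gamma = \gamma \circ \phi$. It carries each old gap of $\tilde S$ homeomorphically onto the corresponding gap of $S$.

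\begin{lemma}\label{geometry lemma}
The set $\tilde S$ has the following properties.
\begin{enumerate}[i)]
\item $\tilde z_0 = z_0 + O(\eta)$ and $\tilde b_0 - \tilde z_0 \gtrsim 1$. The bounded bands lie in a fixed bounded interval and the unbounded band lies in $(\Lambda,\infty)$.
\item Every bounded band $I$ satisfies $e^{-O(\lambda^2)} \leq |I| \lesssim e^{-\lambda^2/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Let $B := w^{-1}(U)$. As $\varepsilon \to 0$, the set $T$ is eventually contained in any given neighbourhood of $[b_0,B]$. Since $\gamma$ is positive and harmonic in $\HH$, the Poisson representation gives $\im z \lesssim \gamma(z)$ on bounded subsets of $\HH$. Thus $\im z \lesssim \eta$ on $T$, and the maximum principle yields
\begin{equation*}
0 \leq \im(\phi(z) - z) \lesssim \eta \qquad \textrm{for $z \in \HH$.}
\end{equation*}
The function $\phi^{-1}(z) - z$ extends holomorphically across $\R \setminus [b_0,B]$ by reflection. It vanishes at infinity and its imaginary part is $O(\eta)$. The complement of $[b_0,B]$ in the Riemann sphere is connected, so the Cauchy--Riemann equations imply that
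\begin{equation}\label{near identity}
\phi^{-1}(z) = z + O(\eta) \qquad \textrm{uniformly on compact subsets of $\C \setminus [b_0,B]$.}
\end{equation}
The bounded bands of $\tilde S$ lie between the images under $\phi^{-1}$ of $(z_0+b_0)/2$ and $B+1$. Applying~\eqref{near identity} at these two points and at $z_0$ gives all but the last assertion.

For that, use the representation
\begin{equation*}
\phi(z) = z + \frac1{\pi}\int_{\R} \frac{\im\phi(t)}{t - z}\,\ud t.
\end{equation*}
The density vanishes on the unbounded band of $\tilde S$. For $E$ in the interior of this band it follows that $E \geq \phi(E) \geq w^{-1}(U-1)$, and $w^{-1}(U-1) > \Lambda$.

ii) Fix $\zeta_* \in \Pi$ lying above all the teeth. By~\eqref{near identity}, the point $\tilde w^{-1}(\zeta_*)$ stays in a compact subset of $\HH$. By part i) and conformal invariance, $|I| \sim H(\zeta_*)$, where $H$ is the harmonic measure of $\tilde w(I)$ in $\tilde\Pi$. Now $\tilde w(I)$ is the base of a rectangle in $\tilde\Pi$ of height $\eta$ and width between $\varepsilon$ and $3\varepsilon$, and $H$ vanishes on the vertical sides of this rectangle.

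Since $0 \leq H \leq 1$, separation of variables shows that $H \lesssim e^{-\pi\eta/(6\varepsilon)}$ on the cross-section of the rectangle at height $\eta/2$. This cross-section separates $\zeta_*$ from the base, so the upper bound follows from the maximum principle.

For the lower bound, $H \gtrsim 1$ at height $\varepsilon$ above the midpoint of the base. A Harnack chain of $O(\eta/\varepsilon)$ discs leads vertically from this point to height $2\eta$. From there $\zeta_*$ is reached with $O(\lambda)$ further discs, by first moving diagonally upwards, away from the nearest old tooth or the imaginary axis. Hence $H(\zeta_*) \geq e^{-O(\lambda^2)}$.
\end{proof}

\subsection*{Concentration on the isospectral torus}

Points of the torus attached to $\tilde S$ are written as $(\alpha,\beta) \in \T^g \times \T^M$, with the old coordinates listed first. The next lemma shows that $\tilde L$ is nearly independent of $\beta$ outside a very small set.

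\begin{lemma}\label{concentration lemma}
There is some $\alpha_* \in \T^g$ such that
\begin{equation*}
|\tilde L(\alpha + \alpha_*, \beta) - L(\alpha)| \lesssim \varepsilon^{1/2}\lambda^3
\end{equation*}
for all $(\alpha,\beta)$ outside a set $\mathcal{B} \subseteq \T^{g+M}$ of Haar measure $O(e^{-\lambda^2/2})$.
\end{lemma}

\begin{proof}
The first step is to compare the harmonic measures and Green functions of the two domains. Abbreviate $\gr := \gr(\,\cdot\,,z_0)$ and $\tilde\gr := \tilde\gr(\,\cdot\,,\tilde z_0)$, and let $\tau := \frac12\min\{1,t_1,\dots,t_g\}$.

The old teeth divide $\{\tilde\gamma < \tau\} \subseteq \C$ into components $\tilde R_0, \dots, \tilde R_g$, ordered from left to right. For an old index $k$, the function $\tilde h_k$ takes a constant value $c_{ik}$ on $\tilde S \cap \tilde R_i$, namely $1$ if $i \geq k$ and $0$ otherwise. Let $Q$ be the supremum of $\tilde\gr$ on $\{\tilde\gamma = \tau\}$. The maximum principle for bounded harmonic functions on $\tilde R_i \setminus \tilde S$ gives
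\begin{equation}\label{barrier}
|\tilde h_k - c_{ik}| \leq \tilde\gamma/\tau \quad \textrm{and} \quad 0 \leq \tilde\gr \leq Q\tilde\gamma/\tau \qquad \textrm{on $\tilde R_i$.}
\end{equation}
The same bounds hold without tildes, with the same $c_{ik}$ and a fixed constant in place of $Q$.

The combs agree above height $\eta$, so reflection extends $\phi$ to a conformal map from $\{\tilde\gamma > \eta\}$ onto $\{\gamma > \eta\}$. The differences $\tilde h_k - h_k \circ \phi$ and $\tilde\gr - \gr \circ \phi$ are bounded and harmonic on $\{\tilde\gamma > \eta\}$, the singularity at $\tilde z_0$ being removable. Their boundary values are controlled by~\eqref{barrier}, and so the differences are $O(\eta)$ and $O((1+Q)\eta)$, respectively. Evaluating the second on $\{\tilde\gamma = \tau\}$ gives $Q \lesssim 1 + (1+Q)\eta$, whence $Q \lesssim 1$. Consequently,
\begin{equation}\label{comparison}
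\tilde h_k = h_k \circ \phi + O(\eta) \quad \textrm{and} \quad \tilde\gr = \gr \circ \phi + O(\eta) \qquad \textrm{on the old gaps.}
\end{equation}
At points of these gaps where $\tilde\gamma \leq \eta$, the estimate~\eqref{comparison} follows directly from~\eqref{barrier}.

Let $\tilde D = (\mu_j,\sigma_j)$ be a divisor for $\tilde S$, and let $D$ be the divisor for $S$ consisting of the pairs $(\phi(\mu_j),\sigma_j)$ with $j$ old. The new gap with index $j$ lies in some $\tilde R_{i(j)}$, and $\tilde\gamma \leq \eta$ there. Define $\alpha_* \in \T^g$ to have $k$th coordinate $\frac12\sum_{j \textrm{ new}} c_{i(j)k}$. Since $\frac12\sigma_j \equiv \frac12$ modulo $1$, the definitions~\eqref{Abel map} and~\eqref{L definition} combine with~\eqref{comparison} to give, for old $k$,
\begin{align*}
\tilde A_k(\tilde D) &= A_k(D) + (\alpha_*)_k + O(\eta) + \frac12\sum_{j \textrm{ new}} \sigma_j\big(\tilde h_k(\mu_j) - c_{i(j)k}\big) \mod 1, \\
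\tilde L(\tilde A(\tilde D)) &= L(A(D)) + O(\eta) + \sum_{j \textrm{ new}} \sigma_j\tilde\gr(\mu_j).
\end{align*}
By~\eqref{barrier}, the coefficient of $\sigma_j$ in each of these $g+1$ sums is $O(\eta)$.

Now choose $\tilde D$ at random so that $\tilde A(\tilde D)$ is distributed according to Haar measure. The Abel map is a diffeomorphism. For any fixed choice of signs, the modulus of its Jacobian in the variables $\mu_j$ is
\begin{equation*}
2^{-(g+M)}\big|\det\big(\tilde h_k'(\mu_j)\big)_{j,k}\big|,
\end{equation*}
where $j$ and $k$ range over all gaps. This does not depend on the signs. Conditionally on the $\mu_j$, the $\sigma_j$ are therefore independent and uniformly distributed on $\{\pm1\}$. By Hoeffding's inequality, all $g+1$ sums are $O(\eta M^{1/2}\lambda) = O(\varepsilon^{1/2}\lambda^3)$ outside an event of probability at most $2(g+1)e^{-\lambda^2/2}$. Since the fixed function $L$ is Lipschitz, the lemma follows.
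\end{proof}

\subsection*{Choosing a subtorus}

It remains to select a base point for which the whole image of $\T^{\nu}$ is well behaved.

\begin{proof}[Proof (of Proposition~\ref{step proposition})]
Let $\mathbf{m} \colon \T^{\nu} \to \T^M$ be the homomorphism defined by the labels of the new teeth. Given $(\alpha,\beta)$, set
\begin{equation*}
\tilde\ell(\theta) := \tilde L(\alpha + \alpha_* + \mathbf{n}\theta, \beta + \mathbf{m}\theta)
\end{equation*}
and let $\tilde p$ and $\tilde f$ be the corresponding functions from~\eqref{sampling}. Then $\tilde f$ is admissible with $S(\tilde f) = \tilde S$. Part ii) of the proposition thus follows from Lemma~\ref{geometry lemma}, whatever the value of $(\alpha,\beta)$.

Lemma~\ref{geometry lemma} also shows that Lemma~\ref{derivative lemma} applies to $\tilde S$ with $R \lesssim 1$ and $\log(1/\rho) \lesssim \lambda^2$. All labels are $O(\varepsilon^{-1/\kappa})$. Recovering mixed derivatives from directional ones by polarisation, one obtains
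\begin{equation}\label{high derivatives}
\|\partial_{\omega}^m\tilde\ell\|_{\infty} \lesssim_m 1 \quad \textrm{and} \quad \|\nabla^m\tilde\ell\|_{\infty} \lesssim_m K^m, \qquad \textrm{where $K := \varepsilon^{-1/\kappa}\lambda^2$,}
\end{equation}
for all $m \geq 1$, uniformly in $(\alpha,\beta)$.

Let $\Theta \subseteq \T^{\nu}$ be an $\varepsilon K^{-1}$-net of cardinality $\varepsilon^{-O(1)}$. Choose $\alpha$ uniformly from the $\varepsilon$-ball about $\alpha^{\circ}$ and, independently, $\beta$ uniformly from $\T^M$. For fixed $\theta$, the point $(\alpha + \mathbf{n}\theta, \beta + \mathbf{m}\theta)$ has density $O(\varepsilon^{-g})$ with respect to Haar measure. The probability that it lies in $\mathcal{B}$ for some $\theta \in \Theta$ is therefore at most $\varepsilon^{-O(1)}e^{-\lambda^2/2}$, which is less than $1$.

Fix $(\alpha,\beta)$ for which this does not occur. Lemma~\ref{concentration lemma} bounds $q := \tilde\ell - \ell$ on $\Theta$, and the gradient estimate in~\eqref{high derivatives} extends the bound to the whole torus:
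\begin{equation*}
\|q\|_{\infty} \lesssim \varepsilon^{1/2}\lambda^3.
\end{equation*}

Let $a \in \N_0$ and take $m > a + s$. The Landau--Kolmogorov inequality on the lines $x \mapsto \theta + x\omega$, together with the first bound in~\eqref{high derivatives}, gives
\begin{equation*}
\|\partial_{\omega}^a q\|_{\infty} \lesssim_m \big(\varepsilon^{1/2}\lambda^3\big)^{1 - a/m}.
\end{equation*}
The second bound gives $\|\partial_{\omega}^a q\|_{C^m} \lesssim_m K^{m+a}$. Interpolating between $C^0$ and $C^m$,
\begin{equation*}
\|\partial_{\omega}^a q\|_{C^s} \lesssim_m \big(\varepsilon^{1/2}\lambda^3\big)^{(1-a/m)(1-s/m)}\big(\varepsilon^{-1/\kappa}\lambda^2\big)^{s(1+a/m)}.
\end{equation*}
As $m \to \infty$ the exponent of $\varepsilon$ tends to $\frac12 - \frac{s}{\kappa}$, which is positive. Fixing $m$ large, one concludes that $\partial_{\omega}^a q \to 0$ in $C^s$.

Hence $\partial_{\omega}^a\tilde p \to \partial_{\omega}^a p$ in $C^s$ for every $a$. The function $p$ is bounded below by a positive constant and $\tilde z_0 \to z_0$, so part i) follows from~\eqref{sampling}.
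\end{proof}

\section{Derivative bounds via reproducing kernels}\label{derivative section}

This section contains the proof of Lemma~\ref{derivative lemma}. Constants now depend only on the indicated parameters. The first part is a routine consequence of the trace formulae.

\begin{proof}[Proof (of Lemma~\ref{derivative lemma} i))]
On $|z| \geq 2R$ the $j$th factor of the product in~\eqref{product formula} is $1 + O((b_j-a_j)/R)$. The gaps have total length at most $2R$, so
\begin{equation*}
2\sqrt{-z}\,G(x;z) = 1 + \sum_{n \geq 1} c_n(x)z^{-n}
\end{equation*}
is holomorphic and uniformly bounded there. Hence $|c_n| \lesssim_{n,R} 1$. The $c_n$ are the Gelfand--Dickey polynomials in $V_{\alpha}$; see~\cite[Chapter 1]{GH}. In particular, $c_1 = V_{\alpha}/2$, and for $n \geq 2$ the coefficient $c_n$ is a non-zero multiple of $V_{\alpha}^{(2n-2)}$ plus a universal polynomial in the derivatives of order at most $2n-4$. By induction and the Landau--Kolmogorov inequality, $|V_{\alpha}^{(n)}| \lesssim_{n,R} 1$ for all $n$.

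By~\eqref{product formula} and the hypothesis on $z_0$, the function $y := P^{-1/2}$ satisfies $y \sim_R 1$. By~\eqref{V formula} it solves $y'' = (V_{\alpha} - z_0)y - y^{-3}$. Each derivative of $y$, and hence of $P$, is therefore bounded in terms of its order and $R$. The claim now follows from~\eqref{p formula}.
\end{proof}

For the second part, $e^{-L(\alpha)}$ is identified with the value of an extremal problem for multivalued functions on $\Omega$. The identification is of the type found in Widom~\cite{Widom} and Sodin--Yuditskii~\cite{SY2}, and a proof is included. It is useful because a change in $\alpha$ can be traded for a change of weight in the extremal problem.

For $\alpha \in \T^g$ let $\mathcal{K}(\alpha)$ be the space of holomorphic functions $X$ on $\C \setminus [b_0,\infty)$ with the following two properties:
\begin{enumerate}[a)]
\item $|X(z)|^2 \leq C_X(1+|z|)^g\prod_e |z-e|^{-1/2}$ for some $C_X$, where $e$ ranges over the $2g+1$ endpoints of the bands;
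\item $X$ continues analytically across each gap from either side, with
\begin{equation*}
X(E - i0) = (-1)^{g-k}e^{2\pi i\alpha_k}X(E + i0) \qquad \textrm{for $E \in (a_k,b_k)$.}
\end{equation*}
\end{enumerate}
Such functions have boundary values almost everywhere on both sides of $S$. Define
\begin{equation*}
\langle X,Y\rangle := \frac1{2\pi}\sum_{\pm}\int_S X(E \pm i0)\overline{Y(E \pm i0)}\,\frac{\ud E}{E - z_0},
\end{equation*}
which is finite by a), and
\begin{equation*}
\mathcal{E}(\alpha) := \sup\big\{|X(z_0)|^2 : X \in \mathcal{K}(\alpha), \ \langle X,X\rangle \leq 1\big\}.
\end{equation*}
Call $\alpha$ \emph{regular} if every $\mu_j$ in the divisor $A^{-1}(\alpha)$ lies in the open gap $(a_j,b_j)$. The regular points form a dense open subset of $\T^g$.

\begin{lemma}\label{kernel lemma}
If $\alpha$ is regular, then $\mathcal{E}(\alpha) = e^{-L(\alpha)}$.
\end{lemma}

\begin{proof}
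Let $(\mu_j,\sigma_j) = A^{-1}(\alpha)$ and write $G := G(0;\,\cdot\,)$. Let $X_+$ and $X_-$ be the holomorphic functions on $\C \setminus [b_0,\infty)$ which are positive at $z_0$ and satisfy
\begin{equation*}
\log|X_{\pm}(z)| = \frac12\log|G(z)| \mp \frac12\sum_{j=1}^g \sigma_j\gr(z,\mu_j).
\end{equation*}
Then $X_+X_- = G$ and $|X_+|^2 = |G|$ on $S$. Since $G$ has a simple zero at $\mu_j$, the coefficient of $\log|z - \mu_j|$ on the right-hand side is $0$ or $1$. Both functions therefore satisfy a) and continue across the gaps with unimodular multipliers.

To compute the multipliers, take a counterclockwise loop around $[b_0,a_k]$ which crosses the $k$th gap to the left of $\mu_k$. It encloses $k-1$ zeros of $G$ and $2k$ band endpoints, so the outward flux of $\log|G|$ is $-2\pi$. The outward flux of $\gr(\,\cdot\,,\mu_j)$ is $2\pi(1 - h_k(\mu_j))$ if $j \geq k$ and $-2\pi h_k(\mu_j)$ if $j < k$. Along the loop the argument of $X_+$ thus increases by
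\begin{equation*}
-\pi + \pi\sum_{j=1}^g \sigma_jh_k(\mu_j) - \pi\sum_{j=k}^g\sigma_j \equiv 2\pi\alpha_k + \pi(g-k) \mod 2\pi.
\end{equation*}
Hence $X_+ \in \mathcal{K}(\alpha)$.

Let $X \in \mathcal{K}(\alpha)$. The product $XX_-$ is single-valued on $\Omega$, because $X_+X_- = G$ is. It is $O(|z|^{-1/2})$ at infinity and $O(|z-e|^{-1/2})$ at each endpoint $e$. Cauchy's formula therefore gives
\begin{equation*}
X(z_0)X_-(z_0) = \frac1{2\pi i}\int_S \big[(XX_-)(E+i0) - (XX_-)(E-i0)\big]\frac{\ud E}{E-z_0}.
\end{equation*}
By Theorem~\ref{finite gap theorem} ii), at $E \pm i0$ one has $X_- = \pm i|G|/X_+ = \pm i\overline{X_+}$. The right-hand side is thus $\langle X,X_+\rangle$, and $X_+/X_-(z_0)$ is the reproducing kernel at $z_0$. It follows that
\begin{equation*}
\mathcal{E}(\alpha) = \frac{X_+(z_0)}{X_-(z_0)} = \exp\Big(-\sum_{j=1}^g\sigma_j\gr(z_0,\mu_j)\Big) = e^{-L(\alpha)}. \qedhere
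\end{equation*}
\end{proof}

\begin{proof}[Proof (of Lemma~\ref{derivative lemma} ii))]
By homogeneity and continuity, it suffices to treat $\|v\|_{\ell^{\infty}} = 1$ and to prove the bound at a regular point $\alpha$.

Let $\varphi$ be the continuous function on $\R$ which equals $v_j$ on the $j$th gap, vanishes outside $(b_0,b_g+1)$, and is affine on each bounded band and on $[b_g,b_g+1]$. Then $|\varphi| \leq 1$ and $\varphi$ has Lipschitz constant at most $2/\rho$. Its Cauchy transform
\begin{equation*}
\Phi(z) := \int_{\R}\frac{\varphi(E)}{E - z}\,\ud E
\end{equation*}
is bounded and holomorphic on $\C \setminus [b_0,\infty)$. The boundary values are $\Psi \pm i\pi\varphi$, where $\Psi$ is the corresponding principal value integral, which is real. Splitting this integral at distance $\rho$ from the singularity shows that
\begin{equation}\label{Hilbert transform}
\|\Psi\|_{L^{\infty}(\R)} \lesssim_R \log(1/\rho).
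\end{equation}

Let $t$ be real. On the $k$th gap, the lower boundary value of $e^{-t\Phi}$ is $e^{2\pi itv_k}$ times the upper one. Therefore
\begin{equation*}
\mathcal{K}(\alpha + tv) = e^{-t\Phi}\mathcal{K}(\alpha).
\end{equation*}
Let $\mathcal{H}$ be the closure of $\mathcal{K}(\alpha)$ in the $L^2$ space defined by $\langle\,\cdot\,,\,\cdot\,\rangle$, and let $Y \in \mathcal{H}$ be the reproducing kernel at $z_0$. Write $T_t$ for the compression to $\mathcal{H}$ of multiplication by $e^{-2t\Psi}$. For real $t$ this operator is positive and invertible, and
\begin{equation*}
\mathcal{E}(\alpha + tv) = e^{-2t\Psi(z_0)}\sup_{X \in \mathcal{H} \setminus \{0\}}\frac{|\langle X,Y\rangle|^2}{\langle T_tX,X\rangle} = e^{-2t\Psi(z_0)}\langle T_t^{-1}Y,Y\rangle.
\end{equation*}
For small real $t$ the point $\alpha + tv$ is regular, so Lemma~\ref{kernel lemma} gives
\begin{equation}\label{analytic extension}
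e^{L(\alpha) - L(\alpha + tv)} = e^{-2t\Psi(z_0)}\frac{\langle T_t^{-1}Y,Y\rangle}{\langle Y,Y\rangle}.
\end{equation}

The operator $T_t$ is defined for all complex $t$ and depends holomorphically on $t$. By~\eqref{Hilbert transform}, there is some $c_R > 0$ such that on the disc $|t| \leq c_R/\log(1/\rho)$ one has $|e^{-2t\Psi} - 1| \leq 1/10$ throughout $\R$. In particular, $\|T_t - I\| \leq 1/10$ there. By the Neumann series, the right-hand side of~\eqref{analytic extension} is holomorphic on this disc and stays within $1/2$ of $1$. Its logarithm is thus holomorphic and bounded by $1$. Cauchy's estimates at $t = 0$ yield
\begin{equation*}
|(v \cdot \nabla)^mL(\alpha)| \leq m!\,\big(c_R^{-1}\log(1/\rho)\big)^m,
\end{equation*}
which is the desired bound.
\end{proof}

\end{document}
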